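# A stars-and-bars proof of the Bollobás-type inequality for $d$-tuples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yue proved an upper bound on the sum of inverse multinomial coefficients over a Bollobás system of $d$-tuples. We prove a slightly stronger, explicit bound by one short counting argument. It treats all $d\ge 2$ at once and uses no induction, case analysis or earlier theorem. For $d=2$ it gives Bollobás's inequality, and for $d=3$ it gives the exact maximum.

## 1. Introduction

Let $n\ge1$ and $d\ge 2$. A *$d$-tuple on $[n]$* is a sequence $A=(A^1,\dots,A^d)$ of pairwise disjoint subsets of $[n]=\{1,\dots,n\}$. Its parts may be empty and need not cover $[n]$. Its *weight* is the inverse multinomial coefficient
$$
w(A)=\frac{|A^1|!\cdots|A^d|!}{(|A^1|+\dots+|A^d|)!}.
$$
Following Hegedüs and Frankl [4], we call $d$-tuples $A_1,\dots,A_m$ a *Bollobás system* if
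$$
\text{for every ordered pair } i\ne j \text{ there are } p<q \text{ with } A_i^p\cap A_j^q\neq\emptyset. \tag{B}
$$
Write $W=\sum_i w(A_i)$. Bollobás [2] proved that $W\le1$ when $d=2$, and Hegedüs and Frankl conjectured the same for every $d$. The conjecture was disproved by Fang, Wang and Feng [3], by Tian and Wu [9], and by Yue [10]. The main theorem of [10] is the following replacement.

**Theorem (Yue [10, Theorem 1.6]).** *Every Bollobás system of triples on $[n]$ has $W\le (n+3)/2$. For fixed $d$, every Bollobás system of $d$-tuples on $[n]$ has*
$$
W\le \frac1{d-1}\binom{n+d-2}{d-2}+O(n^{d-3}).
$$

### Earlier proofs

Yue's is the only proof for general $d$ that I know. It randomly permutes the ground set together with $d-2$ delimiters, attaches $d-1$ events to each tuple, and checks by cases that the events are disjoint. Disjointness fails when a middle part is empty. Those tuples are handled separately by induction on $d$, with Bollobás's theorem at the base.

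Fang, Wang and Feng [3, Theorem 4.1] showed that the maximum of $W$ equals the largest size of a Bollobás system in which every tuple has its parts in increasing order. For $d=3$ they found this number to be $\lfloor n/2\rfloor+1$, by a case analysis on the sizes of the middle parts [3, Proposition 4.1].

### What is new

The contribution of this note is the following explicit bound and its proof.

**Theorem 1.** *For every $d\ge2$, every Bollobás system of $d$-tuples on $[n]$ satisfies*
$$
W\le\left\lfloor\frac1{d-1}\binom{n+d-1}{d-2}\right\rfloor .
$$

This contains both assertions of Yue's theorem. For $d=3$ the bound is $\lfloor n/2\rfloor+1$, which is less than $(n+3)/2$. For every $d\ge3$, Pascal's rule gives
$$
\binom{n+d-1}{d-2}=\binom{n+d-2}{d-2}+\binom{n+d-2}{d-3},
$$
and the last term is $O(n^{d-3})$. For $d=2$ the bound is $1$.

Section 2 is the complete proof. Section 3, on sharpness, and the appendix are not needed for it.

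## 2. Proof of Theorem 1

Arrange $[n]$ in a row uniformly at random. Call $A_i$ *sorted* if every element of $A_i^p$ precedes every element of $A_i^q$ whenever $p<q$. This has probability $w(A_i)$, so we can fix a row in which the number $t$ of sorted tuples is at least $W$.

For each sorted $A_i$, insert $d-1$ bars into a copy of the row, cutting it into $d$ possibly empty segments, so that $A_i^p$ lies in the $p$-th segment for every $p$. Any such choice will do. The result is a word of length $n+d-1$. Let $B_i\subseteq[n+d-1]$ be the set of the $d-1$ positions occupied by its bars.

*No set of size $d-2$ lies in both $B_i$ and $B_j$ for $i\ne j$.* Otherwise $B_i=T\cup\{u\}$ and $B_j=T\cup\{v\}$ with $|T|=d-2$, and by symmetry we may assume $u\le v$. Then, for every $p$, the $p$-th smallest element of $B_i$ is at most the $p$-th smallest element of $B_j$. But (B) gives an element $x\in A_i^p\cap A_j^q$ with $p<q$, say the $k$-th element of the row. The $p$-th bar of word $i$ follows $x$, so its position is at least $k+p$. The $p$-th bar of word $j$ precedes $x$, so its position is less than $k+p$. This is a contradiction.

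Each $B_i$ has $d-1$ subsets of size $d-2$, and therefore
$$
(d-1)\,t\le\binom{n+d-1}{d-2}.
$$
Since $t$ is an integer and $W\le t$, the theorem follows. $\qquad\blacksquare$

**Credit and comparison.** The first paragraph is the permutation method of Lubell [7] and Katona [5]. It is used in the same way in [3], where sorted tuples are also extended to partitions of the row into intervals. Omitting one of $d-1$ separators is also the source of the factor $d-1$ in [10].

The new step is to insert the bars after the order is fixed, and to compare tuples by the positions of the bars in their own words. These positions are distinct even when parts are empty, so every tuple is counted exactly $d-1$ times. There are no exceptional tuples, which removes the induction and the appeal to Bollobás's theorem. The single comparison $u\le v$ replaces the case analyses in both [10] and [3].

## 3. Sharpness

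The same encoding gives the exact maximum $M(n,d)$ of $W$. Put $r=d-1$ and order the set
$$
L=\{c\in\mathbb Z^{r}: 0\le c_1\le\dots\le c_r\le n\}
$$
coordinatewise. This is Young's lattice of partitions in an $r\times n$ rectangle.

The next proposition is a reformulation of [3, Theorem 4.1]. Constructions from Young's lattice are due to Tian and Wu [9], as reported in the closing remark of [10]. I have not seen their manuscript, and I claim no priority for this section.

**Proposition 2.** *$M(n,d)$ is the largest size of an antichain in $L$.*

*Proof.* In Section 2, let $c_p(i)$ be the number of elements of $[n]$ before the $p$-th bar of word $i$. For every ordered pair of distinct sorted tuples, (B) gives a $p$ with $c_p(i)>c_p(j)$. So the vectors $c(i)$ form an antichain of size $t\ge W$.

Conversely, let $C\subseteq L$ be an antichain. Take all $d$-tuples $A$ that cover $[n]$ and whose vector $\big(|A^1\cup\dots\cup A^p|\big)_{p=1}^{r}$ lies in $C$. The tuples with a given vector have total weight $1$, so $W=|C|$. If (B) fails for an ordered pair $(A_i,A_j)$, then
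$$
A_i^1\cup\dots\cup A_i^p\subseteq A_j^1\cup\dots\cup A_j^p\qquad\text{for every }p.
$$
Since $C$ is an antichain, all these inclusions are equalities, so $A_i=A_j$. Hence the chosen tuples form a Bollobás system. $\blacksquare$

For $d=3$, the antichain $\{(l,n-l):0\le l\le \lfloor n/2\rfloor\}$ shows that Theorem 1 is attained for every $n$. This is the counterexample to the Hegedüs–Frankl conjecture given in [3] and [10].

Yue left open whether the general bound is tight for $d>3$. A theorem of Stanley [8] settles this. It states that the vectors with coordinate sum $h=\lfloor rn/2\rfloor$ form a largest antichain in $L$.

**Corollary 3.** *$M(n,d)$ is the number of $c\in L$ with coordinate sum $h$. For fixed $d\ge3$,*
$$
M(n,d)=\rho_d\,\frac{n^{d-2}}{(d-1)!}+O(n^{d-3}),
$$
*where $\rho_d$ is the volume of*
$$
\{x\in[0,1]^{r-1}: r/2-1\le x_1+\dots+x_{r-1}\le r/2\}.
$$
*For $d\ge4$ we have $\rho_d<1$, so neither Yue's bound nor Theorem 1 is then asymptotically tight.*

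*Proof.* The first assertion follows from Proposition 2 and Stanley's theorem.

Let $S$ be the set of all vectors in $\{0,\dots,n\}^r$ with sum $h$. If two specified coordinates of such a vector are equal, the other $r-2$ coordinates determine it. So only $O(n^{r-2})$ members of $S$ have a repeated coordinate, and
$$
|S|=r!\,M(n,d)+O(n^{r-2}).
$$
Dropping the last coordinate identifies $S$ with the integer points of $[0,n]^{r-1}$ whose sum lies in $[h-n,h]$. Comparing these points with unit cubes gives $|S|=\rho_d n^{r-1}+O(n^{r-2})$, which proves the formula.

For $r\ge3$ the region defining $\rho_d$ misses a neighbourhood of the origin, so $\rho_d<1$. For example, $\rho_4=3/4$. Both upper bounds have leading term $n^{d-2}/(d-1)!$. $\blacksquare$

## Appendix: the uniform skew theorem

Yue also proves a separate theorem on subspaces. Its proof can be shortened to one determinant expansion, which avoids exterior algebra and the need to preserve dimensions of pairwise intersections. Unlike Section 2, this is a streamlining of the existing argument, which follows the method of Lovász [6] and Alon [1].

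**Theorem 4 (Yue [10, Theorem 1.13]).** *For $i\in[m]$, let $A_i^1,\dots,A_i^d$ be subspaces of $\mathbb R^n$ whose sum is direct, with $\dim A_i^k=a_k$. Suppose that for all $i<j$ there are $p<q$ with $A_i^p\cap A_j^q\ne\{0\}$. Then*
$$
m\le\frac{(a_1+\dots+a_d)!}{a_1!\cdots a_d!}.
$$

*Proof.* Put $s_k=a_1+\dots+a_k$, and let the columns of the matrix $X_i^k$ be a basis of $A_i^k$. The block matrix $[X_i^1\cdots X_i^k]$ has a left inverse. So $\det(P[X_i^1\cdots X_i^k])$ is a nonzero polynomial in the entries of an $s_k\times n$ matrix $P$. For each $k$, choose $P_k$ at which none of these $m$ polynomials vanishes. With empty determinants equal to $1$, define an $m\times m$ matrix by
$$
D_{ij}=\prod_{k=1}^d\det\big(P_k\,[X_i^1\cdots X_i^{k-1}\,X_j^k]\big).
$$
Its diagonal entries are nonzero. For $i<j$, the hypothesis gives a $q$ for which $[X_i^1\cdots X_i^{q-1}\,X_j^q]$ has dependent columns, so $D_{ij}=0$. Thus $D$ has rank $m$.

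Laplace expansion along the last $a_k$ columns writes the $k$-th factor as a sum of $\binom{s_k}{a_k}$ terms of the form $f(i)g(j)$. Multiplying out expresses $D$ as a sum of
$$
\prod_{k=1}^d\binom{s_k}{a_k}=\frac{s_d!}{a_1!\cdots a_d!}
$$
matrices of rank at most one. $\blacksquare$

Taking coordinate subspaces gives the version for sets [10, Theorem 1.9].
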